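# Temperature chaos in Ising and XY spin glasses: a proof that their chaotic lengths separate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical Migdal–Kadanoff renormalization indicates that the chaotic length of the XY gauge glass can be about ten times smaller than that of the Ising spin glass. We prove that the ratio of the two lengths diverges as a power of the temperature. The result holds on the Migdal–Kadanoff lattice in every dimension $d\ge3$, for Gaussian cosine bonds with arbitrarily weak random higher harmonics. Between temperatures $0$ and $T$, the XY couplings decorrelate before the length $T^{-2-\eta}$, where $\eta>0$ can be taken as small as desired. The Ising couplings stay correlated up to a length $T^{-\gamma}$ with $\gamma>2$. The difference comes from spin-wave entropy, which survives as $T\to0$.

A spin glass that has aged at one temperature starts to age again when it is cooled, and recovers its earlier state when it is reheated [1]. This rejuvenation is sharper in materials with nearly isotropic spins than in Ising-like ones [2]. One explanation of rejuvenation is temperature chaos [3]: equilibrium states at two temperatures are unrelated beyond a chaotic length $\ell_c$. Krzakala [4] proposed that $\ell_c$ is shorter for continuous spins. Building on Cieplak and coworkers [5], he iterated the Migdal–Kadanoff renormalization group (MKRG) numerically for clock models and found a reduction by about a decade in $d=3$.

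To our knowledge this comparison has remained numerical, as has the later study of chaos in clock models [6]. The rigorous results we know address other questions. Temperature chaos has been proved in mean field [7] and for directed polymers [8]. Disorder chaos has been proved for short-range Ising models [9], and Ising spin-glass order on hierarchical lattices [10, 11].

Here we turn the comparison into a theorem and replace the finite factor by a divergent one. We first give the scaling argument and define the model. We then bound $\ell_c$ from below for Ising spins and from above for XY spins, and close with the limits of the result.

## Temperature chaos in spin glasses

This section is heuristic and is not used in the proofs. Droplet theory [3] gives
$$\ell_c\sim\Big(\frac{\Upsilon}{\sigma\,\delta T}\Big)^{1/\xi},$$
where $\Upsilon$ and $\sigma$ are the energy and entropy stiffnesses and $\xi$ is the chaos exponent. Ising entropy comes from rare two-level systems, and Aspelmeier, Bray and Moore [12] found $\sigma\sim\sqrt T$.

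An XY spin in a local field $\rho$ has free energy $-\rho+\frac T2\ln\rho$, up to a constant and higher orders in $T$. Its entropy therefore depends on the surrounding configuration even as $T\to0$, as in order by disorder [13]. For $\delta T\sim T$ one expects
$$\ell_c^{\rm Ising}\sim T^{-3/(2\xi_{\rm Ising})},\qquad \ell_c^{\rm XY}\sim T^{-1/\xi_{\rm XY}}.$$
To separate the two lengths it should thus suffice that $\xi_{\rm XY}\ge1/2$ and $\xi_{\rm Ising}<3/4$. We prove the corresponding bounds. The main difficulty is to show that the spin-wave entropy acts as independent noise, although it is a function of the same bonds as the energy.

## Migdal–Kadanoff renormalization group

Start from one bond joining two terminals. At each step, replace every bond by $b$ parallel branches of two bonds each. After $n$ steps the terminals are at distance $L=2^n$, and there are $L^d$ bonds, with $d=1+\log_2b$. Bonds are oriented from the left terminal to the right one.

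As in [4, 5], the Hamiltonian is $H=-\sum_{\langle ij\rangle}U_{ij}(\phi_j-\phi_i)$. We take independent potentials
$$U(\phi)={\rm Re}\sum_{k\ge1}a_kz_ke^{ik\phi},\qquad a_1=1,\qquad a_k=\varepsilon k^{-s}\quad(k\ge2),\tag{1}$$
where the real and imaginary parts of the $z_k$ are independent standard Gaussians. The first harmonic is the Gaussian gauge glass. The others are a small generic perturbation, in the spirit of generic mean-field models [14].

For XY spins, $\phi_i\in\mathbb R/2\pi\mathbb Z$. For Ising spins, $\phi_i\in\{0,\pi\}$, and (1) reduces to the usual model with Gaussian couplings.

Let $J^n_T(\phi)$ be $T$ times the logarithm of the partition function with terminal twist $\phi$, minus its angular mean. Up to constants, $J^0_T=U$ and
$$J^{n+1}_T(\phi)=\sum_{\alpha=1}^bT\ln\int d\chi\,\exp\frac{J^n_{T,\alpha1}(\phi-\chi)+J^n_{T,\alpha2}(\chi)}{T},\tag{2}$$
with $2b$ independent copies on the right. For Ising spins the integral is a sum. At $T=0$ each term is a maximum over $\chi$.

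## Distance and chaotic length

Write $(J,J')$ for the average of $JJ'$ over the angle and the disorder, and $\|J\|^2=(J,J)$. Following [4, 15], define
$$D_n^2(T_1,T_2)=\frac{\|J^n_{T_1}-J^n_{T_2}\|^2}{\|J^n_{T_1}\|^2+\|J^n_{T_2}\|^2}.$$
Uncorrelated couplings have $D_n=1$. Let $\ell_c(T)$ be the smallest $L$ with $D_n(0,T)\ge1/e$. Put
$$\lambda=1-\frac2\pi,\qquad \lambda_b=\max\Big\{0.35357,\ \lambda\Big(1-\frac{0.21}{b}\Big)\Big\},\qquad \gamma=\frac{3}{\log_2(1/\lambda_b)}.$$
Since $0.35357>2^{-3/2}=0.353553\ldots$, we have $\gamma>2$.

**Theorem 1.** *Let $b\ge4$ and $0<\eta<\gamma-2$. For every large enough integer $s$ there is $\varepsilon_0>0$ such that, for $0<\varepsilon\le\varepsilon_0$ and all small enough $T$,*
$$\ell_c^{\rm XY}(T)\le T^{-2-\eta},\qquad \ell_c^{\rm Ising}(T)\ge c\,T^{-\gamma}.$$
*In particular, $\ell_c^{\rm Ising}/\ell_c^{\rm XY}\to\infty$. If $T^{-2-\eta}\le L\ll T^{-\gamma}$, then as $T\to0$ the distance $D_n(0,T)$ tends to $1$ for XY spins and to $0$ for Ising spins.*

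Constants $c,C>0$ never depend on $n$ or on the temperatures. We write $\mathbb E$ for the disorder average.

## Ising spin glasses and a lower bound on $\ell_c$

Rescaling $T$ by a constant, we take the bare couplings to be standard Gaussian. Each branch in (2) contributes the coupling
$$m_T(x,y)=\frac T2\ln\frac{\cosh((x+y)/T)}{\cosh((x-y)/T)},\qquad m_0(x,y)={\rm sgn}(xy)\min(|x|,|y|).$$
Let $x_j$ be the coupling at level $j$ and $T=0$, and let $\sigma_j^2=\mathbb Ex_j^2$. Let $m_j$ be $m_0$ evaluated at two independent copies of $x_j$, so that $\sigma_{j+1}^2=b\,\mathbb Em_j^2$.

**Theorem 2.** *For $b\ge4$, all $n$ and all $T>0$,*
$$D_n^2(0,T)\le C\,T^3L^{d-1}/\sigma_n^2\le C\,T^3L^{3/\gamma}.$$

This is a rigorous one-sided form of the scaling found in [12]. We first describe the zero-temperature laws.

Let $\mathcal M$ be the class of functions $\int e^{-ut^2}\mu(du)$, with $\mu$ a finite positive measure on $[0,\infty)$. Its members are even, nonincreasing in $|t|$ and positive definite. The class is closed under products, and under convolution with a probability density in $\mathcal M$.

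For a standard Gaussian $Z$, Craig's formula reads
$$Q(t):=\mathbb P(|Z|>|t|)=\frac2\pi\int_0^{\pi/2}e^{-t^2/(2\sin^2u)}du.$$
So if $x_j$ has a density $p_j\in\mathcal M$, then $F_j(t)=\mathbb P(|x_j|>|t|)$ is in $\mathcal M$. The density of $m_j$ is $2p_jF_j$. Taking tails, products and convolutions also preserves log-concavity. By induction, $x_j$, $m_j$ and all sums of copies of $m_j$ have log-concave densities in $\mathcal M$.

We use two standard facts about a symmetric log-concave variable $x$ of variance $\sigma^2$. Its density is at most $1/\sigma$, and $\mathbb P(|x|\le t)\ge c\min(1,t/\sigma)$.

**Lemma 1.** *For $b\ge4$ and all $j$, we have $\lambda_b\sigma_j^2\le\mathbb Em_j^2\le\lambda\sigma_j^2$.*

The upper value is the known large-$b$ limit [16]. The lower bound says that the stiffness exponent exceeds $1/4$ in $d=3$.

*Proof.* Normalize $\sigma_j=1$ and drop the index. In law, $x=\sqrt V Z$ and $m=(\mathbb Em^2)^{1/2}\sqrt WZ$, with $V,W\ge0$ independent of $Z$ and of mean $1$. The next $V$ is the mean of $b$ independent copies of $W$. Our induction hypothesis is that $V$ is the mean of $b$ independent copies of a nonnegative variable $W'$ with $\mathbb EW'=1$ and $\mathbb EW'^2\le1.21$. It holds at level $0$, where $V=1$.

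We have $F(t)=\mathbb EQ(t/\sqrt V)$, and
$$\mathbb Em^2=\int_0^\infty2tF^2dt,\qquad \mathbb Em^4=\int_0^\infty4t^3F^2dt.$$
For $V=1$ these equal $\lambda$ and $3-8/\pi$. Minkowski's inequality then gives, in general,
$$\mathbb Em^2\le\lambda,\qquad \mathbb Em^4\le3-8/\pi.\tag{3}$$

For independent standard Gaussians $Z,Z'$, polar coordinates give
$$\int_0^\infty2t\,Q(t/\sqrt v)\,Q(t)\,dt=\mathbb E\min(vZ^2,Z'^2)=\lambda\frac{1+v}2-\frac{f(v)}\pi,$$
where
$$f(v)=(v-1)\arcsin\frac{v-1}{v+1}-(1-\sqrt v)^2,\qquad f''(v)=\frac{2}{\sqrt v\,(1+v)^2}.$$
From $F^2\ge2FQ-Q^2$ we obtain
$$\mathbb Em^2\ge\lambda-\frac2\pi\,\mathbb Ef(V).\tag{4}$$
Since $f(1)=f'(1)=0$ and $f''$ decreases, $f(v)\le f(0)(v-1)^2=(\frac\pi2-1)(v-1)^2$. Hence $\mathbb Em^2\ge\lambda(1-0.21/b)$.

For the other bound, Jensen's inequality reduces us to $b=4$. We use a classical moment argument. Let $g$ satisfy $g''\ge0$ and $g'''\le0$. The quadratic that agrees with $g$ at $0$ and is tangent to it at $1.21$ is convex, and lies above $g$ on $[0,\infty)$. Therefore $\mathbb Eg(W')\le\mathbb Eg(B)$, where $B=1.21$ with probability $100/121$ and $B=0$ otherwise.

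Apply this to the four summands in turn. We may then take $V=0.3025\,i$, with $i$ binomial:

| $i$ | 0 | 1 | 2 | 3 | 4 |
|---|---|---|---|---|---|
| $121^4\times$ probability | 194481 | 3704400 | 26460000 | 84000000 | 100000000 |
| upper bound on $f(V)$ | 0.570797 | 0.191665 | 0.048856 | 0.002244 | 0.009985 |

Thus $\mathbb Ef(V)<0.0154$, and (4) gives $\mathbb Em^2>1-\frac2\pi(1.0154)>0.35357$. Finally, by (3),
$$\mathbb EW^2=\frac{\mathbb Em^4}{3(\mathbb Em^2)^2}\le\frac{3-8/\pi}{3\,(0.35357)^2}<1.21,$$
which closes the induction. ∎

Next we follow a perturbation through the linearized recursion. The linearization of $m_0$ at $(x,y)$ in the direction $(\Delta,\Delta')$ is
$$l=\Delta\,{\rm sgn}(y)\,1_{|x|<|y|}+\Delta'\,{\rm sgn}(x)\,1_{|y|<|x|}.$$

**Lemma 2.** *Attach perturbations $\Delta_j$ to the blocks of level $j$. Assume that the pairs $(x_j,\Delta_j)$ are i.i.d. and symmetric under a joint change of sign. Propagate them by $\Delta_{i+1}=\sum_\alpha l_\alpha$. Then $\mathbb E\Delta_n^2\le Cb^{\,n-j}\,\mathbb E\Delta_j^2$ for $n\ge j$.*

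*Proof.* The symmetry propagates to all levels. Let $R_i$ be a sum of $b-1$ independent copies of $m_i$. Define, backwards in $i$,
$$\psi_n=1,\qquad \psi_i(t)=F_i(t)\,\mathbb E\psi_{i+1}(t+R_i).$$
All the $\psi_i$ belong to $\mathcal M$.

Let $(m^{(\alpha)},l_\alpha)$ be the pair from branch $\alpha$, and expand $\mathbb E[(\sum_\alpha l_\alpha)^2\psi_{i+1}(\sum_\alpha m^{(\alpha)})]$. The diagonal terms add up to $2b\,\mathbb E[\Delta_i^2\psi_i(x_i)]$. After averaging over the other branches, a cross term has the form
$$\mathbb E[l_1l_2\,\zeta(m^{(1)}+m^{(2)})]=-\mathbb E[l_1l_2\,\zeta(m^{(1)}-m^{(2)})]$$
with $\zeta\in\mathcal M$. This is nonpositive because $\zeta$ is positive definite. Iterating, we find
$$\mathbb E\Delta_n^2\le(2b)^{n-j}\psi_j(0)\,\mathbb E\Delta_j^2.$$

Since $m_i$ has density $2p_iF_i$, we have $\mathbb E\psi_i(x_i)=\frac12\mathbb E\psi_{i+1}(x_{i+1})$, so $\mathbb E\psi_i(x_i)=2^{i-n}$. The variables $R_j$ and $x_{j+1}$ are log-concave with comparable variances. Hence $\mathbb P(|R_j|\le t)\le C\,\mathbb P(|x_{j+1}|\le t)$ for all $t$. As $\psi_{j+1}$ is nonincreasing in $|t|$, for $j<n$ we get
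$$\psi_j(0)=\mathbb E\psi_{j+1}(R_j)\le C\,2^{j+1-n}.\qquad∎$$

*Proof of Theorem 2.* Now let $x_j+\Delta_j$ be the coupling at temperature $T$, and put $v_j=\mathbb E\Delta_j^2$ and $u_j=\mathbb E\Delta_j^4$. By Lemma 1, $\sigma_j^2\ge(b\lambda_b)^j\ge1$. This gives the second inequality of the theorem.

Write $G=\big||x|-|y|\big|$ and $S=|\Delta|+|\Delta'|$. The function $m_T$ is $1$-Lipschitz for the maximum norm, and $|m_T-m_0|\le\frac T2e^{-2G/T}$. If $G>2S$, then $m_0$ is linear between $(x,y)$ and the perturbed point, where the gap is still at least $G/2$. In all cases, therefore,
$$|m_T(x+\Delta,y+\Delta')-m_0(x,y)-l|\le2S\,1_{G\le2S}+Te^{-G/T}.$$
So $\Delta_{j+1}=\sum_\alpha l_\alpha+\rho_{j+1}$, where $\rho_{j+1}$ is a sum of $b$ independent symmetric remainders. The variable $y$ is independent of $(x,\Delta)$ and has density at most $1/\sigma_j$, and likewise with the two bonds exchanged. It follows that
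$$\mathbb E\rho_{j+1}^2\le C\,(\mathbb E|\Delta_j|^3+T^3)/\sigma_j.\tag{5}$$

The change of one branch is at most $\max(|\Delta|,|\Delta'|)+Te^{-2G/T}$. Using $(p+q)^4\le1.25p^4+Cq^4$, we get
$$u_{j+1}\le2.5\,b\,u_j+CT^5+3v_{j+1}^2.\tag{6}$$

Put $w_j=T^{3/2}b^{j/2}/\sigma_j$. By Lemma 1, $w_{j+1}\ge\lambda^{-1/2}w_j$. Suppose that $w_n\le1$, and that $v_j\le A^2T^3b^j$ for all $j<n$, with $A\ge1$. Then (6) yields
$$u_j\le C\big(A^4T^6b^{2j}+T^5(2.5b)^j\big)\qquad(j<n).$$
Because $2.5^{1/2}\le b^{1/3}$, we have $T\,2.5^{j/2}/\sigma_j\le w_j^{2/3}$. Inserting $\mathbb E|\Delta_j|^3\le\sqrt{u_jv_j}$ in (5) gives
$$\mathbb E\rho_{j+1}^2\le CT^3b^j\big(A^3w_j^{2/3}+b^{-j}\big).$$

Since $\Delta_0=0$, the variable $\Delta_n$ is the sum of the linear propagations of $\rho_1,\dots,\rho_n$. Lemma 2 and the triangle inequality give
$$\sqrt{v_n}\le C_1T^{3/2}b^{n/2}\big(1+A^{3/2}w_n^{1/3}\big),$$
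with $C_1\ge1$ independent of $A$. Take $A=2C_1$. The induction continues as long as $w_n\le A^{-9/2}$, and then $D_n^2\le v_n/\sigma_n^2\le A^2w_n^2$. For larger $w_n$, the bound $D_n^2\le Cw_n^2$ follows from $D_n^2\le2$. ∎

## XY spin glasses and an upper bound on $\ell_c$

The next result applies to any two low temperatures.

**Theorem 3.** *Let $b\ge3$, $\eta>0$ and $N\in\mathbb N$. For every large enough integer $s$ and all small enough $\varepsilon>0$, there are $C$ and $T_0$ with the following property. If $0\le T_1<T_2=T\le T_0$ and $\delta=T_2-T_1$, then for all $n\ge1$,*
$$\big|(J^n_{T_1},J^n_{T_2})\big|\le e^{-\delta^2T^\eta L}\,\|J^n_{T_1}\|\,\|J^n_{T_2}\|+CL^{2d}\big(T^N+e^{-L/8}\big).\tag{7}$$

A *cell* is a block of level $1$. Let $\omega$ denote its $2b$ potentials, and let $Y_T(\omega)$ be its coupling $J^1_T$. Write $R_aY(\phi)=Y(\phi+a)$. We shall change $\omega$, without changing its law, so that $Y_{T_1}$ stays fixed while $Y_{T_2}$ rotates by a random angle.

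**Lemma 3.** *Under the hypotheses of Theorem 3, there are a set $\mathcal G$ with $\mathbb P(\omega\notin\mathcal G)\le1/(12b^2)$ and a random triple $(\omega,\omega',a)$ such that:*

1. *$\omega'$ has the same law as $\omega$;*
2. *$Y_{T_1}(\omega')-Y_{T_1}(\omega)$ and $Y_{T_2}(\omega')-R_aY_{T_2}(\omega)$ are at most $CT^N$ in the maximum norm;*
3. *for $\omega\in\mathcal G$ and every integer $\nu\ne0$, $\ |\mathbb E[e^{i\nu a}\mid\omega]|\le1-c\,\delta^2T^{2\eta/3}$.*

*Proof.* Put $r=s-2$.

*Step 1: the response of one branch.* First take two pure cosines $A$ and $B$, where $A$ has the strictly larger amplitude. As a function of $\chi$, the sum $A(\phi-\chi)+B(\chi)$ is a nonzero cosine. It has a unique nondegenerate maximum $\chi_*(\phi)$, and $\chi_*$ is a diffeomorphism of the circle. Both facts persist under $C^3$-small changes of $A$ and $B$. Since (2) is symmetric in the two bonds, their order in the branch is immaterial.

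Perturb the weak bond $B$ in the direction $g=h\circ\chi_*^{-1}$. The derivative of the branch coupling is the thermal average $P_Th(\phi)=\langle g(\chi)\rangle$ at twist $\phi$. At $T=0$ this equals $h(\phi)$. Laplace's method gives, uniformly in $\phi$,
$$P_Th=h+T\mathcal Lh+\sum_{j=2}^NT^jP^{(j)}h+O\big(T^{N+1}\|h\|_{C^{2N+2}}\big).\tag{8}$$
Here $P^{(j)}$ is a differential operator of order at most $2j$. Its coefficients are smooth functions of finitely many derivatives of $A$ and $B$ at the maximum.

The first correction is the change of spin-wave entropy. It has the form
$$\mathcal Lh=\kappa h''+\beta h',\qquad \kappa=\frac{1}{2\,|A''+B''|\,\chi_*'^2}>0,$$
with $A''$ and $B''$ evaluated at the maximum. Multiplying $A$ and $B$ by $t$ divides $\mathcal L$ by $t$.

*Step 2: three branches control both energy and entropy.* Let $\mathcal L_1,\mathcal L_2,\mathcal L_3$ belong to the first three branches. Let $\Pi$ subtract the angular mean, and set
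$$\mathcal D(h_1,h_2)=\Pi\big[(\mathcal L_1-\mathcal L_3)h_1+(\mathcal L_2-\mathcal L_3)h_2\big].$$
Call a pure-cosine cell *regular* if three conditions hold:

- (a) in each of its $b$ branches the two amplitudes differ;
- (b) $\kappa_1-\kappa_3$ and $\kappa_2-\kappa_3$ have no common zero;
- (c) no smooth mean-zero $\mu\ne0$ satisfies $(\mathcal L_1-\mathcal L_3)^*\mu=(\mathcal L_2-\mathcal L_3)^*\mu=0$.

Almost every such cell is regular. Condition (a) is clear. For the others, fix all parameters except the overall amplitudes $t_1,t_2$ of branches 1 and 2.

For all but at most one $t_2$, the analytic function $\kappa_2-\kappa_3$ has finitely many zeros. Condition (b) then excludes only finitely many $t_1$. Moreover, the smooth mean-zero solutions of $(\mathcal L_2-\mathcal L_3)^*\mu=0$ form a finite-dimensional space $\mathcal K$, because they solve a regular second-order equation between these zeros.

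The operator $\mathcal L_1$ generates a nondegenerate diffusion on the circle, so the kernel of $\mathcal L_1^*$ is spanned by a positive density. Thus $\mathcal L_1^*$ is injective on $\mathcal K$. If $\mathcal K\neq0$, the Gram determinant of $(\mathcal L_1-\mathcal L_3)^*$ on $\mathcal K$ is therefore a polynomial in $1/t_1$ with nonzero leading coefficient. So (c) also excludes only finitely many $t_1$.

For a regular cell, $\mathcal D\mathcal D^*$ is self-adjoint and elliptic of order four by (b), and injective by (c). It is therefore an isomorphism $H^{j+4}\to H^j$ between Sobolev spaces of mean-zero functions, for every $j\ge0$. This property is stable under small changes of the coefficients.

Choose a compact set $\mathcal C$ of regular cells that contains the first harmonics of $\omega$ with probability at least $1-1/(24b^2)$. Let $\mathcal G$ and $\mathcal O$ be its open $C^r$-neighbourhoods of radii $\tau$ and $2\tau$. For small $\tau$, Step 1 holds uniformly on $\mathcal O$, and $(\mathcal D\mathcal D^*)^{-1}$ is uniformly bounded there for $0\le j\le r-C$, with $C$ an absolute constant. The higher harmonics have expected $C^r$ norm at most $C\varepsilon\sum_kk^{-2}$. Hence $\mathbb P(\omega\notin\mathcal G)\le1/(12b^2)$ for small $\varepsilon$.

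On $\mathcal O$, the operator
$$\mathcal A_0h=\Big(\Pi\sum_{\alpha\le3}h_\alpha,\ \Pi\sum_{\alpha\le3}\mathcal L_\alpha h_\alpha\Big)$$
has a right inverse $\mathcal B$. For mean-zero data $(u,v)$, it is given by
$$(h_1,h_2)=\mathcal D^*(\mathcal D\mathcal D^*)^{-1}(v-\Pi\mathcal L_3u),\qquad h_3=u-h_1-h_2.$$

*Step 3: solving to order $T^N$.* Let $\tilde P$ denote (8) without its remainder, and set
$$\mathcal Ah=\Big(\Pi\sum_{\alpha\le3}\tilde P_{\alpha,T_1}h_\alpha,\ \ \Pi\sum_{\alpha\le3}\frac{\tilde P_{\alpha,T_2}-\tilde P_{\alpha,T_1}}{\delta}\,h_\alpha\Big).$$
Since $(T_2^j-T_1^j)/\delta\le jT^{j-1}$, we have $\mathcal A=\mathcal A_0+T\mathcal N$. Here $\mathcal N$ has order at most $2N$, and its coefficients are bounded uniformly in the temperatures.

The derivative $\partial_\phi Y_{T_2}$ equals $\sum_{\alpha\le b}\langle B_\alpha'(\chi)\rangle$. Let $v$ be its expansion by (8), with the remainder dropped and the mean subtracted. Define
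$$h=\mathcal B\sum_{j=0}^N(-T\mathcal N\mathcal B)^j(0,v),\qquad g_\alpha=h_\alpha\circ\chi_{*\alpha}^{-1}.$$
The sum telescopes, giving $\mathcal Ah=(0,v)-(-T\mathcal N\mathcal B)^{N+1}(0,v)$.

This construction uses a number of differentiations, products, compositions and inversions that depends on $N$ but not on $s$. So there is $r_0=r_0(N)$ such that the following hold uniformly on $\mathcal O$ when $r\ge2r_0+2$:

- The $g_\alpha$ are bounded in $C^{r-r_0}$, and the remainders above are $O(T^N)$ in the maximum norm.
- As elements of $C^0$, the $g_\alpha$ are continuously differentiable in $\omega$. Their derivative in any direction is at most $C$ times the $C^{r_0}$ norm of that direction.

Keep only the harmonics $1\le|k|\le K$ of $g_\alpha$, where $K=\lceil T^{-2N/r}\rceil$. Apart from an irrelevant constant, the discarded part is at most $CK^{r_0+1-r}\le CT^N$.

Let $X$ be the vector field $\dot z_k=2\hat g_\alpha(k)/a_k$, for $1\le k\le K$, acting on the three weak bonds. Along its flow in $\mathcal O$,
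$$\dot Y_{T_1}=O(T^N),\qquad \dot Y_{T_2}=\delta\,\partial_\phi Y_{T_2}+O(T^N).\tag{9}$$
Consequently $Y_{T_1}$ and $R_{-\delta t}Y_{T_2}$ change by $O(T^N)$ over flow times $|t|\le1$.

*Step 4: preserving the law of the disorder.* Condition on the harmonics above $K$. Then $X$ is a $C^1$ field in finite dimension. On $\mathcal O$ we have
$$|\hat g_\alpha(k)|\le Ck^{r_0-r},\qquad |z_k|\le Ck^2,\qquad |X_k|\le Ck^{r_0+2}.$$
A unit change of $z_k$ changes the potential by $O(a_kk^{r_0})$ in $C^{r_0}$, so $|\partial X_k/\partial z_k|\le Ck^{r_0}$. The speed of the flow in $C^r$ and its Gaussian divergence ${\rm div}X-z\cdot X$ are therefore both at most $CK^{r_0+5}$.

Take $r>6N(r_0+5)/\eta$ and $t_0=T^{\eta/3}$, so that $t_0K^{r_0+5}\to0$ as $T\to0$. We now make one Metropolis move. Draw $t$ uniformly in $[-t_0,t_0]$. If the trajectory of $\omega$ stays in $\mathcal O$ up to time $t$, move to its endpoint with probability
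$$\min\Big\{1,\ \exp\int_0^t({\rm div}X-z\cdot X)\,dt'\Big\},$$
and in that case set $a=\delta t$. In all other cases set $\omega'=\omega$ and $a=0$.

The proposal is undone by $t\to-t$, and the exponential is its Jacobian for the Gaussian measure. This proves property 1. Property 2 follows from (9).

If $\omega\in\mathcal G$ and $T$ is small, the trajectory stays in $\mathcal O$ and the move is accepted with probability at least $1/2$, whatever $t$ is. The conditional law of $a$ thus dominates one half of the uniform law on $[-\delta t_0,\delta t_0]$. Hence
$$|\mathbb E[e^{i\nu a}\mid\omega]|\le\frac12+\frac12\Big|\frac{\sin\nu\delta t_0}{\nu\delta t_0}\Big|\le1-c\,\delta^2t_0^2,$$
which is property 3. ∎

The rotations now accumulate along paths. The idea that gauge symmetry forces a Fourier mode to contain a long path is Chatterjee's, from his proof of disorder chaos [9].

*Proof of Theorem 3.* View the lattice as one of level $n-1$ whose edges $e$ are cells. Then $J^n_T=\Phi_T((Y_{T,e})_e)$, where $\Phi_T$ denotes the remaining $n-1$ steps of (2). In the maximum norm,
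$$\|\Phi_T(Y)-\Phi_T(Y')\|_\infty\le2\sum_e\|Y_e-Y'_e\|_\infty,\qquad \mathbb E\|J^n_T\|_\infty^4\le CL^{4d}.$$

Apply Lemma 3 independently in every cell. Then rotate the first bond of each branch of cell $e$ by a common angle $\theta_e$, the $\theta_e$ being independent and uniform. This preserves the law of the disorder and turns $Y_e$ into $R_{\theta_e}Y_e$. Computing the covariance with $\omega'$ and using property 2, we obtain
$$(J^n_{T_1},J^n_{T_2})=\Big(\Phi_{T_1}\big(R_\theta Y_{T_1}(\omega)\big),\ \Phi_{T_2}\big(R_{\theta+a}Y_{T_2}(\omega)\big)\Big)+O(L^{2d}T^N).\tag{10}$$

For fixed $\omega$, expand in Fourier series:
$$\Phi_T\big(R_\theta Y_T(\omega)\big)(\phi)=\sum_{k\ne0}\sum_\nu f_T(k,\nu)\,e^{ik\phi+i\nu\cdot\theta}.$$
Rotating one interior spin adds a gradient to $\theta$ and leaves the left side unchanged. Rotating a terminal spin shifts $\phi$ as well. So $f_T(k,\nu)$ vanishes unless $\nu$ is an integer flow of strength $\pm k$ between the terminals. The support of such a flow contains a path joining the terminals, and every such path has $L/2$ cells.

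Given $\omega$, the first term on the right of (10) averages to
$$\sum_{k,\nu}f_{T_1}(k,\nu)\,\overline{f_{T_2}(k,\nu)}\,\prod_e\mathbb E[e^{-i\nu_ea_e}\mid\omega_e].$$
Suppose that every path has at least $L/4$ cells in $\mathcal G$. By property 3, for small $T$ each relevant product has modulus at most
$$(1-c\,\delta^2T^{2\eta/3})^{L/4}\le e^{-\delta^2T^\eta L}.$$
Parseval's identity and the Cauchy–Schwarz inequality then give the first term of (7).

There are at most $b^{L/2}$ paths. The supposition therefore fails with probability at most
$$(2b)^{L/2}(12b^2)^{-L/4}=3^{-L/4}.$$
By the fourth-moment bound, this event contributes at most $CL^{2d}e^{-L/8}$. ∎

To pass from (7) to the distance, we need to know that its denominator is not too small.

**Lemma 4.** *For XY spins, $\|J^n_0\|^2\ge cL^{-2d-2}$.*

*Proof.* Condition on the higher harmonics, and let $z\in\mathbb R^{2L^d}$ collect the first ones. Let $M_0(z)$ and $M_\pi(z)$ be the maxima of $-H$ at twists $0$ and $\pi$. They are convex, and their gradients have norm $L^{d/2}$ almost everywhere.

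Let $\phi_e$ and $\phi'_e$ be the bond angles in two maximizers. Along any path between the terminals, $\sum_e|e^{i\phi_e}-e^{i\phi'_e}|\ge2$. The path has $L$ bonds, so $|\nabla M_0-\nabla M_\pi|^2\ge4/L$.

Put $M=\tau\ln(e^{M_0/\tau}+e^{M_\pi/\tau})$, for a new parameter $\tau>0$. Convexity and $e/(1+e)^2>1/6$ give, in the sense of distributions,
$$\nabla^2M\ge\frac{2}{3\tau L}\,1_{|M_0-M_\pi|\le\tau},$$
where $\nabla^2$ is the Laplacian. Gaussian integration by parts gives $\mathbb E\nabla^2M=\mathbb E\,z\cdot\nabla M\le\sqrt2\,L^d$. With $\tau=1/(5L^{d+1})$, it follows that $\mathbb P(|M_0-M_\pi|\le\tau)\le1/2$.

Finally, $M_0-M_\pi=J^n_0(0)-J^n_0(\pi)$, and $J^n_0$ is stationary in $\phi$. Hence $4\|J^n_0\|^2\ge\tau^2/2$. ∎

*Proof of Theorem 1.* The Ising statements follow from Theorem 2.

For XY spins, apply Theorem 3 with $T_1=0$, with $\eta/2$ in place of $\eta$, and with $N\ge12d+7$. Together with Lemma 4, it gives
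$$|1-D_n^2(0,T)|\le e^{-T^{2+\eta/2}L}+CL^{4d+2}\big(T^N+e^{-L/8}\big).$$
As $T\to0$, the right side tends to zero uniformly for $\frac12T^{-2-\eta}\le L\le T^{-3}$. Since $\gamma<3$, this range covers the window of the theorem. It also contains a power of $2$ not exceeding $T^{-2-\eta}$, which proves the bound on $\ell_c^{\rm XY}$. ∎

## Discussion

Restricting the same random potentials from the circle to two angles increases the chaotic length by a factor that diverges as $T\to0$. This establishes, for the model (1), the ordering proposed in [4], including in three dimensions. The proof needs neither a renormalization fixed point nor a numerical value of any exponent.

The mechanism does not depend on one temperature being zero. For the pair $(T/2,T)$, Theorem 2 and the triangle inequality keep the Ising distance small for $L\ll T^{-\gamma}$. In the same window as before, Theorem 3 makes the XY covariance negligible, up to an additive error that is an arbitrarily high power of $T$.

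The proved gap between the exponents is small: $\gamma\approx2.0001$ for $d=3$, and $\gamma\to2.054$ as $d\to\infty$. Inserting the measured stiffness exponent $0.2552$ of [12] in Theorem 2 would give $2.014$ in $d=3$. Most of the loss is presumably on the XY side, where we count only one path per Fourier mode. With the measured value $\xi_{\rm XY}\approx1$ [4, 5], the scaling argument predicts $\ell_c^{\rm XY}\sim1/T$, and hence a ratio close to $1/T$. We have not proved this.

Three restrictions remain:

- The bond amplitudes are Gaussian, and the higher harmonics, however weak, must be present, because they provide the room for the move in Lemma 3. The temperature $T_0$ depends on $\varepsilon$. The unit-amplitude pure cosine iterated in [4] is not covered.
- We do not prove that the XY model is ordered. The bound (7) is informative only up to lengths that are a power of $1/T$, although that power can be made arbitrarily large by increasing $s$.
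- The lattice is hierarchical. Heisenberg spins, which also carry spin-wave entropy, and the cubic lattice are the natural next cases.

## References

[1] K. Jonason, E. Vincent, J. Hammann, J.-P. Bouchaud and P. Nordblad, Phys. Rev. Lett. **81**, 3243 (1998).

[2] V. Dupuis *et al.*, Phys. Rev. B **64**, 174204 (2001); F. Bert *et al.*, Phys. Rev. Lett. **92**, 167203 (2004).

[3] D. S. Fisher and D. A. Huse, Phys. Rev. Lett. **56**, 1601 (1986); A. J. Bray and M. A. Moore, Phys. Rev. Lett. **58**, 57 (1987).

[4] F. Krzakala, Europhys. Lett. **66**, 847 (2004), cond-mat/0311247.

[5] M. Cieplak, J. R. Banavar, M. S. Li and A. Khurana, Phys. Rev. B **45**, 786 (1992); M. Cieplak, M. S. Li and J. R. Banavar, Phys. Rev. B **47**, 5022 (1993).

[6] E. Ilker and A. N. Berker, arXiv:1301.2794.

[7] P. M. Aronow and P. Lopatto, arXiv:2609.17442.

[8] S. Ganguly, V. Ginsburg and Z. Himwich, arXiv:2607.18194.

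[9] S. Chatterjee, arXiv:2301.04112; see also W.-K. Chen, H. Kim and A. Sen, arXiv:2404.09409.

[10] P. Collet and J.-P. Eckmann, Commun. Math. Phys. **93**, 379 (1984).

[11] Y. R. Pei, arXiv:2609.38220.

[12] T. Aspelmeier, A. J. Bray and M. A. Moore, Phys. Rev. Lett. **89**, 197202 (2002), cond-mat/0207300.

[13] C. L. Henley, Phys. Rev. Lett. **62**, 2056 (1989).

[14] D. Panchenko, Commun. Math. Phys. **346**, 703 (2016).

[15] J. R. Banavar and A. J. Bray, Phys. Rev. B **35**, 8888 (1987).

[16] J.-P. Bouchaud, F. Krzakala and O. C. Martin, Phys. Rev. B **68**, 224404 (2003), cond-mat/0212070.
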